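\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An Elementary Proof of the $L^p(\R^2)$-boundedness of Hilbert Transforms and Maximal Functions along Variable Plane Curves
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Hilbert transform, maximal function, local smoothing, biorthogonality, variable curve.}}
\author{Claude}
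\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Song and Yu proved $L^p(\R^2)$ bounds for the maximal function, and single annulus bounds for the Hilbert transform, along the curves $(t,U(x_1,x_2)\gamma(t))$. The range is $p>2$ for measurable $U$, and it extends to $1<p\le2$ for Lipschitz $U$ after a truncation. We give a short, self-contained proof of both theorems. The required local smoothing estimate is derived from Taylor's formula, Plancherel's theorem and a count of quadruples in an $L^4$ norm. We use no stationary phase, Fourier integral operators, Kakeya estimates or sharp decoupling, and three derivatives of $\gamma$ suffice.
\end{abstract}

\section{Introduction}

The aim of this article is to simplify the proof of the two main theorems of Liu, Song and Yu \cite{LSY}. We begin with their background. For $U:\R^2\to\R$, $\gamma:\R\to\R$, $0<\varepsilon_0\le\infty$ and $x=(x_1,x_2)$, put
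\begin{align*}
H^{\varepsilon_0}_{U,\gamma}f(x)&:=\mathrm{p.\,v.}\int_{-\varepsilon_0}^{\varepsilon_0}f(x_1-t,x_2-U(x)\gamma(t))\,\frac{\mathrm{d}t}{t},\\
M^{\varepsilon_0}_{U,\gamma}f(x)&:=\sup_{0<\varepsilon<\varepsilon_0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|f(x_1-t,x_2-U(x)\gamma(t))|\dd t.
\end{align*}
For $\gamma(t)=t$ and Lipschitz $U$, these are the operators in the conjectures of Stein and Zygmund, respectively. An $L^2$ bound for the first has recently been announced in \cite{OA}. For measurable $U$, Lacey and Li \cite{LL} bounded the Hilbert transform along lines on $L^p$, $2<p<\infty$, for functions with frequencies in a single annulus.

To describe such results, fix a smooth $\psi$ supported in $\{1/2\le|t|\le2\}$ such that $0\le\psi\le1$ and $\sum_{k\in\Z}\psi_k(t)=1$ for $t\ne0$, where $\psi_k(t):=\psi(2^{-k}t)$. Let $P_k^{(j)}$ be the Fourier multiplier operator with symbol $\psi_k$ in the $j$-th variable. For homogeneous curves the following is known. The maximal bound for $p>2$ is due to Marletta and Ricci \cite{MR}, and the rest to Guo, Hickman, Lie and Roos \cite{GHLR}.

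\begin{theorem}[\cite{MR,GHLR}]
Let $\gamma(t)$ be $|t|^\alpha$ or $\mathrm{sgn}(t)|t|^\alpha$, with $0<\alpha\ne1$. If $U$ is measurable and $2<p<\infty$, then $M^\infty_{U,\gamma}$ and $H^\infty_{U,\gamma}P^{(2)}_k$ are bounded on $L^p(\R^2)$, uniformly in $k$. If $U$ is Lipschitz and $\varepsilon_0$ is small enough, then $M^{\varepsilon_0}_{U,\gamma}$ is also bounded for $1<p\le2$.
\end{theorem}

In \cite{LSY} homogeneity is replaced by the following conditions. There, (iii) is imposed for all $j$ up to a large integer $N$. We need only $N=3$.

\smallskip
{\bf Hypothesis on curves (H.).} The function $\gamma\in C(\R)\cap C^3(\R^+)$ is odd or even, increases on $\R^+$, and has $\gamma(0)=0$. There are positive constants such that, for every $t>0$,
\begin{enumerate}
\item[(i)] $|(\gamma'/\gamma'')'(t)|\ge C_1$;
\item[(ii)] $|t^j\gamma^{(j)}(t)/\gamma(t)|\ge C_2^{(j)}$ for $j=1,2$;
\item[(iii)] $|t^j\gamma^{(j)}(t)/\gamma(t)|\le C_3^{(j)}$ for $j=1,2,3$.
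\end{enumerate}

\begin{remark}\label{rem:H}
Integrating the bounds for $\gamma'/\gamma$ gives
\begin{equation}\label{doubling}
s^{C_2^{(1)}}\le \gamma(st)/\gamma(t)\le s^{C_3^{(1)}}\qquad(s\ge1,\ t>0).
\end{equation}
Let $\Gamma_l(t):=\gamma(2^lt)/\gamma(2^l)$. For $1/4\le|t|\le4$, uniformly in $l\in\Z$, it follows that $|\Gamma_l|\approx|\Gamma_l'|\approx|\Gamma_l''|\approx1$ and $|\Gamma_l'''|\ls1$. Moreover,
\[
|\Gamma_l'\Gamma_l'''-(\Gamma_l'')^2|(t)=\Gamma_l''(t)^2\,|(\gamma'/\gamma'')'(2^lt)|\gs1 .
\]
\end{remark}

Here are the two theorems of \cite{LSY}. In both, $C$ does not depend on $U$, $k\in\Z$, $\varepsilon_0$ or $f\in L^p(\R^2)$.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that $\gamma$ satisfies {\bf(H.)}, $U$ is measurable and $2<p<\infty$. Then}
\begin{enumerate}
\item[(i)] $\|H^\infty_{U,\gamma}P^{(2)}_kf\|_p\le C\|P^{(2)}_kf\|_p$;
\item[(ii)] $\|M^\infty_{U,\gamma}f\|_p\le C\|f\|_p$.
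\end{enumerate}

\noindent{\bf Theorem B.} {\it Suppose that $\gamma$ satisfies {\bf(H.)}, $U$ is Lipschitz and $1<p\le2$. If $0<\varepsilon_0<\infty$ and $\gamma(\varepsilon_0)\|U\|_{\Lip}\le1/2$, then}
\begin{enumerate}
\item[(i)] $\|H^{\varepsilon_0}_{U,\gamma}P^{(2)}_kf\|_p\le C\|P^{(2)}_kf\|_p$;
\item[(ii)] $\|M^{\varepsilon_0}_{U,\gamma}f\|_p\le C\|f\|_p$.
\end{enumerate}
In particular, every $\varepsilon_0$ with $\gamma(2\varepsilon_0)\|U\|_{\Lip}\le1/4$, the condition in \cite{LSY}, is allowed.

\begin{remark}
Let us compare the proofs. The main difficulty is a local smoothing estimate for averages over $(t,u\Gamma_l(t))$. In \cite{LSY} these averages are turned into Fourier integral operators by stationary phase, and the phase and symbol are shown to meet the hypotheses of a theorem of Beltran, Hickman and Sogge \cite{BHS}. That theorem rests on the decoupling theorem of Bourgain and Demeter \cite{BD}.

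We prove the estimate directly. A small translation in $x_1$ changes $u\Gamma_l(t)$, to first order, into $u\Gamma_l(t)+a\Gamma_l'(t)$. We treat $a$ as a new variable. The resulting average has its Fourier support \emph{exactly} on a fixed cone, and each arc in $t$ corresponds to a sector. Condition (i) of {\bf(H.)} says that this cone is curved. Plancherel's theorem in $u$ bounds the individual sectors, and an elementary $L^4$ inequality adds them up. The gain is far from optimal, but any gain is enough.

The rest of the proof also shortens. One kernel lemma reduces all four inequalities to the boundedness of a single operator $R$. Theorem B then takes one bootstrap, without the lacunary maximal theorem, the Lipschitz extensions and the nested iterations of \cite[Section 4]{LSY}.
\end{remark}

Most of the ingredients have a history. The single scale problem originates in Bourgain's circular maximal theorem \cite{Bo}; see \cite{GH} for an exposition and \cite{Sc} for a geometric proof. The local smoothing approach is due to Sogge \cite{So} and Mockenhaupt, Seeger and Sogge \cite{MSS}. The proof in \cite{MSS}, which combines an $L^4$ square function estimate with a Kakeya-type maximal inequality, is the closest in spirit to ours. Wolff \cite{W} introduced decoupling for this purpose; recent treatments include \cite{CGY} and \cite[Section 6]{Li}.

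Our Lemma \ref{lem:count} is a weak form of decoupling for the cone and is not new as a statement. Its proof joins the biorthogonality of Fefferman \cite{Fe} and C\'ordoba \cite{Co} to the iteration of Pramanik and Seeger \cite{PS}. Approximation by a constant coefficient problem at small scales also underlies \cite{BHS}. From \cite{GHLR,LSY} we keep the two-parameter frequency decomposition, the curves $\Gamma_l$, the change of variables for Lipschitz $U$, and the use of the bootstrap of Nagel, Stein and Wainger \cite{NSW} (see also \cite{DR}). For Lipschitz $U$, bounds for the truncated Hilbert transform without $P^{(2)}_k$ are proved in \cite{DGTZ,LY}; we do not treat that problem.

Section 2 contains the local smoothing estimate. Theorems A and B are proved in Sections 3 and 4.

We write $a\ls b$ if $a\le Cb$, where $C$ may depend on $p$, on fixed cutoff functions and on the constants in the hypotheses on the curve. The notation $a\approx b$ means $a\ls b\ls a$. The variables dual to $(x_1,x_2)$ are $(\xi,\eta)$. Let $M^{(j)}$ and $H^{*(j)}$ be the Hardy--Littlewood maximal operator and the maximal truncated Hilbert transform in $x_j$, and let $\MM:=M^{(1)}M^{(2)}$. Besides standard interpolation theorems, we quote only the $L^p$-boundedness of these operators and the Littlewood--Paley inequality
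\begin{equation}\label{LP}
\Big\|\Big(\sum_{i,j\in\Z}|P_i^{(1)}P_j^{(2)}f|^2\Big)^{1/2}\Big\|_p\ls\|f\|_p ,
\end{equation}
all for $1<p<\infty$; see \cite{St}. Unless stated otherwise, $f$ is a Schwartz function. The passage to general $f$ is explained in Subsection 3.2 and Remark \ref{rem:pv}.

\section{A key local smoothing estimate}

In this section $\Gamma$ is a real $C^3$ function on $\{1/4\le|t|\le4\}$ satisfying
\begin{equation}\label{Gamma}
\|\Gamma\|_{C^3}\ls1,\qquad|\Gamma'|\gs1,\qquad|\Gamma'\Gamma'''-(\Gamma'')^2|\gs1,
\end{equation}
and $\phi$ is supported in $\{1/2\le|t|\le2\}$ with $\|\phi\|_{C^1(\R)}\ls1$. By Remark \ref{rem:H}, the curves $\pm\Gamma_l$ satisfy \eqref{Gamma} uniformly. Define
\[
T_uf(x):=\int f(x_1-t,x_2-u\Gamma(t))\phi(t)\dd t .
\]

\begin{proposition}\label{prop:key}
For each $2<p<\infty$ there is $\delta>0$ such that, if $\lambda\ge1$ and $\hat f$ is supported in $\{\lambda/2\le|\eta|\le2\lambda\}$, then
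\[
\Big\|\sup_{1\le u\le2}|T_uf|\Big\|_p\ls\lambda^{-\delta}\|f\|_p .
\]
\end{proposition}

Let $\Pi$ be the operator with symbol $\beta(\eta/\lambda)$, where $\beta$ is smooth and supported in $\{1/4\le|\eta|\le4\}$. The proposition is a consequence of the two estimates
\begin{align}
\int_1^2\|T_u\Pi f\|_2^2\dd u&\ls\lambda^{-1}\|f\|_2^2,\label{L2}\\
\int_1^2\|T_u\Pi f\|_4^4\dd u&\ls\lambda^{-1-\frac1{12}}\|f\|_4^4.\label{L4}
\end{align}
Indeed, interpolating \eqref{L4} with \eqref{L2} or with the trivial $L^\infty$ bound gives $\int_1^2\|T_u\Pi f\|_p^p\dd u\ls\lambda^{-1-p\delta}\|f\|_p^p$ for some $\delta=\delta(p)>0$. Take $\beta=1$ on $\{1/2\le|\eta|\le2\}$, so that $\Pi f=f$ for $f$ as in the proposition. The derivative $\partial_uT_uf$ is an average of the same kind, with amplitude $-\Gamma\phi$, applied to $\partial_2f$. Also $\|\partial_2f\|_p\ls\lambda\|f\|_p$ by Bernstein's inequality. It remains to integrate
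\[
\sup_{1\le u\le2}|T_uf|^p\le\int_1^2|T_uf|^p\dd u+p\int_1^2|T_uf|^{p-1}|\partial_uT_uf|\dd u
\]
in $x$ and apply H\"older's inequality.

To prove \eqref{L2} and \eqref{L4}, we may split $\phi$ and reflect $x_1$, and so assume that $\phi$ is supported in $[1/2,2]$. Put $\Theta:=\Gamma([1/2,2])$, an interval of length $\approx1$, and define $h$ on $\Theta$ by $h(\Gamma(t))=\Gamma'(t)$. Then
\[
h''\circ\Gamma=\frac{\Gamma'\Gamma'''-(\Gamma'')^2}{(\Gamma')^3},\qquad\text{so that}\qquad|h''|\approx1 .
\]
Extend $h$ to a $C^2$ function on $\R$, keeping $h''$ constant on each side of $\Theta$. Let $\mathcal I_K$ be the partition of $\Theta$ into $K$ closed intervals of equal length. For an interval $I\subset\Theta$ and $(x,u,a)\in\R^2\times\R\times\R$, set
\[
G_Ig(x,u,a):=\int_{\{t\in[1/2,2]:\,\Gamma(t)\in I\}}g\big(x_1-t,\,x_2-u\Gamma(t)-a\Gamma'(t)\big)\phi(t)\dd t .
\]
We need two lemmas. The first estimates these pieces separately.

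\begin{lemma}\label{lem:pieces}
For $2\le p<\infty$, uniformly in $a\in\R$ and $K\ge1$,
\[
\sum_{I\in\mathcal I_K}\int_{\R^3}|G_I\Pi f(x,u,a)|^p\dd x\dd u\ls\lambda^{-1}K^{2-p}\|f\|_p^p .
\]
\end{lemma}

\begin{proof}
Substitute $\theta=\Gamma(t)$. As an operator in $x$, $G_I$ has the symbol
\[
\int_Ie^{-iu\eta\theta}\,b(\theta)\dd\theta,\qquad b(\theta):=e^{-i\xi t-ia\eta\Gamma'(t)}\frac{\phi(t)}{|\Gamma'(t)|}.
\]
Here $b$ is bounded and does not depend on $u$. By Plancherel's theorem in $u$, the square of the $L^2(\mathrm du)$ norm of the symbol is $O(|I|/|\eta|)$. Plancherel's theorem in $x$ and summation over $I$ give the case $p=2$. Since also $\|G_I\Pi f\|_\infty\ls K^{-1}\|f\|_\infty$, the general case follows by interpolation.
\end{proof}

Taking $p=2$, $K=1$ and $a=0$ proves \eqref{L2}. The second lemma is where the curvature enters. With $K^2$ in place of $K^{3/2}$ it would lead to \eqref{L4} without the gain $\lambda^{-1/12}$.

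\begin{lemma}\label{lem:count}
There is an integer $D\ge2$, depending only on the constants in \eqref{Gamma}, with the following property. Let $K$ be a power of $D$ and let $\eta_0\neq0$. For each $I\in\mathcal I_K$, let $F_I\in L^2\cap L^\infty(\R^4)$ have Fourier support in
\[
\Big\{\big(\xi,\eta,-\eta\theta,-\eta(h(\theta)+\zeta)\big):\ \xi\in\R,\ \theta\in I,\ \Big|\frac{\eta}{\eta_0}-1\Big|\le D^{-2},\ |\zeta|\le K^{-2}\Big\}.
\]
Then $\big\|\sum_IF_I\big\|_4^4\le K^{3/2}\sum_I\|F_I\|_4^4$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $D$. For an interval $J$, write $F_J:=\sum_{I\subset J}F_I$. Let $J\in\mathcal I_{D^j}$ with $D^{j+1}\le K$, and divide $J$ into $D$ equal intervals $J'$. We claim that
\begin{equation}\label{step}
\|F_J\|_4^4\le C_0D\sum_{J'}\|F_{J'}\|_4^4 .
\end{equation}
The lemma follows by fixing $D\ge C_0^2$ and applying \eqref{step} for $j=0,1,\dots$ in turn.

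Put $\sigma:=|J|\approx D^{-j}$, so that $K^{-2}\ls\sigma^2D^{-2}$. Expand $\|F_J\|_4^4$ into the terms $\int F_{J_1}F_{J_2}\overline{F_{J_3}F_{J_4}}$, where each $J_i$ is one of the intervals $J'$. If such a term is not zero, the Fourier supports of $F_{J_1}F_{J_2}$ and $F_{J_3}F_{J_4}$ meet. Hence there are $\theta_i\in J_i$, $|\eta_i/\eta_0-1|\le D^{-2}$ and $|\zeta_i|\le K^{-2}$ such that, with the signs $+,+,-,-$,
\[
\sum_{i=1}^4\pm\eta_i=0,\qquad\sum_{i=1}^4\pm\eta_i\theta_i=0,\qquad\sum_{i=1}^4\pm\eta_i(h(\theta_i)+\zeta_i)=0 .
\]
Let $s_i:=\theta_i-\theta_3$ and $\rho(s):=h(\theta_3+s)-h(\theta_3)-h'(\theta_3)s$. Linear combinations of the three equations give
\[
\sum\pm\eta_is_i=0,\qquad\sum\pm\eta_i(\rho(s_i)+\zeta_i)=0 .
\]
We have $s_3=\rho(s_3)=0$, $|s_i|\le\sigma$ and $|\rho(s_i)|\ls\sigma^2$. Dividing by $\eta_0$ and replacing each $\eta_i/\eta_0$ by $1$, we obtain
\begin{equation}\label{relations}
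|s_1+s_2-s_4|\ls\sigma D^{-2},\qquad|\rho(s_1)+\rho(s_2)-\rho(s_4)|\ls\sigma^2D^{-2}.
\end{equation}
Since $|\rho'|\ls\sigma$ on $[-2\sigma,2\sigma]$, the first inequality lets us replace $s_4$ by $s_1+s_2$ in the second. As $\rho''$ has constant sign and $|\rho''|\approx1$,
\[
|s_1s_2|\approx\Big|\int_0^{s_1}\!\!\int_0^{s_2}\rho''(y+z)\dd z\dd y\Big|=|\rho(s_1+s_2)-\rho(s_1)-\rho(s_2)|\ls\sigma^2D^{-2}.
\]
Thus $|s_1|\ls\sigma/D$ or $|s_2|\ls\sigma/D$. In the first case, by \eqref{relations}, $J_1$ is within $O(\sigma/D)$ of $J_3$ and $J_2$ is within $O(\sigma/D)$ of $J_4$. In the second case the same holds with $J_1$ and $J_2$ exchanged. The intervals $J'$ have length $\sigma/D$, so each of them occurs in only $O(D)$ nonzero terms. Each term is at most $\frac14\sum_i\|F_{J_i}\|_4^4$ in modulus, and \eqref{step} follows.
\end{proof}

\noindent{\bf Proof of \eqref{L4}.} We may assume that $\lambda\ge8$, since otherwise Minkowski's inequality suffices. The integer $D$ is now a constant. After splitting $\beta$ into $O(1)$ smooth pieces, we may assume that the symbol of $\Pi$ is supported in $\{|\eta/\eta_0-1|\le D^{-2}\}$ for some $\eta_0$. Put $g:=\Pi f$ and $r:=\lambda^{-2/3}\le1/4$. Let $K$ be the largest power of $D$ with $K\le\lambda^{1/6}$.

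For $1\le u\le2$ and $|a|\le r$, a shift of $t$ gives
\[
T_ug\Big(x_1+\frac au,x_2\Big)=\int g\Big(x_1-t,\,x_2-u\Gamma\Big(t+\frac au\Big)\Big)\phi\Big(t+\frac au\Big)\dd t .
\]
Here $u\Gamma(t+a/u)=u\Gamma(t)+a\Gamma'(t)+O(r^2)$ and $\phi(t+a/u)=\phi(t)+O(r)$. By Minkowski's inequality, the right-hand side differs from $G_\Theta g(x,u,a)$, in $L^4(\mathrm dx)$ norm, by
\[
O\big(r^2\|\partial_2g\|_4+r\|g\|_4\big)=O\big(\lambda^{-1/3}\|f\|_4\big).
\]
Translations preserve the $L^4$ norm, so
\begin{equation}\label{taylor}
\|T_ug\|_4^4\ls\|G_\Theta g(\cdot,u,a)\|_4^4+\lambda^{-4/3}\|f\|_4^4\qquad(1\le u\le2,\ |a|\le r).
\end{equation}

Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[-1,1]$ and with $\hat\chi$ supported in $[-1/4,1/4]$. Set $F_I:=\chi(a/r)\,G_Ig$ for $I\in\mathcal I_K$. These functions are bounded, and they lie in $L^2(\R^4)$ by Lemma \ref{lem:pieces}. Fourier inversion for $g$ writes $G_Ig$ as a superposition of the exponentials
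\[
e^{i(\xi x_1+\eta x_2-\eta\theta u-\eta h(\theta)a)},\qquad\theta\in I,\quad(\xi,\eta)\in\operatorname{supp}\hat g .
\]
The factor $\chi(a/r)$ moves the last frequency by at most $1/(4r)\le|\eta|\lambda^{-1/3}\le|\eta|K^{-2}$. Hence Lemma \ref{lem:count} applies. Average \eqref{taylor} over $u$ and $a$, and then use Lemmas \ref{lem:count} and \ref{lem:pieces}:
\begin{align*}
\int_1^2\|T_ug\|_4^4\dd u&\ls\frac1r\Big\|\sum_IF_I\Big\|_4^4+\lambda^{-4/3}\|f\|_4^4
\le\frac{K^{3/2}}r\sum_I\|F_I\|_4^4+\lambda^{-4/3}\|f\|_4^4\\
&\ls\big(K^{3/2}\cdot\lambda^{-1}K^{-2}+\lambda^{-4/3}\big)\|f\|_4^4 .
\end{align*}
Since $K\approx\lambda^{1/6}$, this is \eqref{L4}. Proposition \ref{prop:key} is proved.\qed

\section{Proof of Theorem A}

If $\hat g$ is supported in $\{2^{k-1}\le|\eta|\le2^{k+1}\}$, then $g=\sum_{|j-k|\le1}P^{(2)}_jg$. So in part (i) of either theorem it suffices to obtain $C\|f\|_p$ on the right-hand side, and to do so for one choice of $\psi$. We take $\psi$ even. Let $\varphi:=1-\sum_{i\ge1}\psi_i$ and $\varphi_m:=\varphi(2^{-m}\cdot)$, and let $Q^{(j)}_m$ have symbol $\varphi_m$ in the $j$-th variable.

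For $u\in\R$ and $l\in\Z$, define
\begin{align*}
H_{u,l}f(x)&:=\int f(x_1-t,x_2-u\gamma(t))\psi_l(t)\frac{\mathrm dt}{t},\\
S_{u,l}f(x)&:=\int f(x_1-t,x_2-u\gamma(t))\psi_l(t)\frac{\mathrm dt}{|t|}.
\end{align*}
The letter $A$ stands for either $H$ or $S$, and $A_{U,l}f(x)$ means $A_{U(x),l}f(x)$. For $u\ne0$, let $\kappa=\kappa(u,l)$ be the integer with
\[
v:=2^{-\kappa}|u|\gamma(2^l)\in[1,2).
\]
Then $u\gamma(2^lt)=2^\kappa v\,\mathrm{sgn}(u)\Gamma_l(t)$. Consequently the substitution $f\mapsto f(2^lx_1,2^\kappa x_2)$ commutes with $\MM$ and transforms
\begin{equation}\label{scaling}
A_{u,l},\ A_{0,l},\ P^{(1)}_{m-l},\ P^{(2)}_{n-\kappa},\ Q^{(2)}_{-\kappa}\qquad\text{into}\qquad T_v,\ T_0,\ P^{(1)}_m,\ P^{(2)}_n,\ Q^{(2)}_0,
\end{equation}
where $\Gamma=\mathrm{sgn}(u)\Gamma_l$ and $\phi(t)$ is $\psi(t)/t$ or $\psi(t)/|t|$.

\begin{lemma}\label{lem:kernel}
Let $u\ne0$, $l\in\Z$ and $\kappa=\kappa(u,l)$. Then, pointwise,
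\begin{align}
|A_{u,l}Q^{(2)}_{-\kappa}f|&\ls\MM f,\label{ka}\\
|(A_{u,l}-A_{0,l})P^{(2)}_{n-\kappa}f|&\ls2^n\MM f&&(n\le0),\label{kb}\\
|A_{u,l}P^{(2)}_{n-\kappa}f|&\ls2^{-n}\MM f+\sum_{m=1}^{3n}|A_{u,l}P^{(1)}_{m-l}P^{(2)}_{n-\kappa}f|&&(n\ge1).\label{kc}
\end{align}
\end{lemma}

\begin{proof}
We rescale by \eqref{scaling}. Let $W(y):=(1+|y_1|)^{-2}(1+|y_2|)^{-2}$, so that $W*|f|\ls\MM f$. Recall that $v\Gamma$ is bounded on the support of $\phi$. The convolution kernel of $T_vQ^{(2)}_0$ is $\phi(y_1)\check\varphi(y_2-v\Gamma(y_1))=O(W(y))$, which gives \eqref{ka}. The kernel of $T_vP^{(2)}_n$ is
\[
\mathcal K_n(y):=\phi(y_1)\,2^n\check\psi\big(2^n(y_2-v\Gamma(y_1))\big).
\]
For $n\le0$, the mean value theorem shows that it differs from the kernel of $T_0P^{(2)}_n$ by $O\big(2^n|\phi(y_1)|\cdot2^n(1+2^n|y_2|)^{-2}\big)$. This gives \eqref{kb}.

For $n\ge1$, write $\mathrm{Id}=Q^{(1)}_0+\sum_{m=1}^{3n}P^{(1)}_m+(\mathrm{Id}-Q^{(1)}_{3n})$. It is enough to show that $Q^{(1)}_0\mathcal K_n$ and $\mathcal K_n-Q^{(1)}_{3n}\mathcal K_n$ are $O(2^{-n}W)$. We have $\check\psi=\Psi'$ for a Schwartz function $\Psi$, and an integration by parts gives
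\[
Q^{(1)}_0\mathcal K_n(y)=\int\frac{\mathrm d}{\mathrm dt}\Big(\frac{\check\varphi(y_1-t)\phi(t)}{v\Gamma'(t)}\Big)\,\Psi\big(2^n(y_2-v\Gamma(t))\big)\dd t .
\]
The integrand is $O\big(W(y)(1+2^n|y_2-v\Gamma(t)|)^{-2}\big)$. Since $|\Gamma'|\approx1$, the integral is $O(2^{-n}W(y))$. Finally, $|\partial_1\mathcal K_n|\ls2^{2n}W$ and $\int\check\varphi_{3n}=1$, so
\[
|\mathcal K_n-Q^{(1)}_{3n}\mathcal K_n|(y)\ls2^{2n}W(y)\int|z|(1+|z|)^2|\check\varphi_{3n}(z)|\dd z\ls2^{-n}W(y).\qedhere
\]
\end{proof}

Let $\Lambda:=\{l\in\Z:2^{l+1}\le\varepsilon_0\}$. For Theorem A we have $\varepsilon_0=\infty$ and $\Lambda=\Z$, but everything in this section up to \eqref{Spoint} holds for any $\varepsilon_0$. We collect the terms left over in \eqref{kc} by setting
\[
R_{m,n}f(x):=\max_{A\in\{H,S\}}\ \sup_{l\in\Lambda}\big|A_{U(x),l}P^{(1)}_{m-l}P^{(2)}_{n-\kappa(U(x),l)}f(x)\big|,\qquad Rf:=\sum_{n\ge1}\sum_{m=1}^{3n}R_{m,n}f,
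\]
with $R_{m,n}f(x):=0$ if $U(x)=0$.

\begin{lemma}\label{lem:R}
For $2<p<\infty$ and $m,n\ge1$, we have $\|R_{m,n}f\|_p\ls2^{-\delta n}\|f\|_p$. Hence $R$ is bounded on $L^p(\R^2)$.
\end{lemma}

\begin{proof}
Put $f_{l,j}:=P^{(1)}_{m-l}P^{(2)}_{n-j}f$. Then
\[
(R_{m,n}f)^p\le\sum_{A}\sum_{l,j\in\Z}\ \sup_{u:\,\kappa(u,l)=j}|A_{u,l}f_{l,j}|^p .
\]
By \eqref{scaling} and Proposition \ref{prop:key} with $\lambda=2^n$, applied for each sign of $u$, the integral of each term is $O(2^{-p\delta n}\|f_{l,j}\|_p^p)$. Since $\ell^2\subset\ell^p$, inequality \eqref{LP} gives $\sum_{l,j}\|f_{l,j}\|_p^p\ls\|f\|_p^p$.
\end{proof}

\subsection{Proof of (i) of Theorem A}

We claim that, for all $l_1\le l_2$ in $\Lambda$,
\begin{equation}\label{Hpoint}
\Big|\sum_{l=l_1}^{l_2}H_{U,l}P^{(2)}_kf\Big|\ls H^{*(1)}P^{(2)}_kf+\MM f+Rf .
\end{equation}
A sum of $H_{0,l}g$ over consecutive $l$ is a smoothly truncated Hilbert transform in $x_1$, so it is $O(H^{*(1)}g+M^{(1)}g)$. As $M^{(1)}P^{(2)}_kf\ls\MM f$, this proves \eqref{Hpoint} at the points where $U(x)=0$.

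Suppose that $u:=U(x)\ne0$, and put $n(l):=k+\kappa(u,l)$, so that $P^{(2)}_k=P^{(2)}_{n(l)-\kappa(u,l)}$. By \eqref{doubling}, $n(l)$ is nondecreasing and takes each value $O(1)$ times. The indices with $n(l)\le0$ are therefore consecutive. By \eqref{kb}, we may replace $H_{u,l}$ by $H_{0,l}$ for these indices, at a total cost $O(\sum_{n\le0}2^n\MM f)$. By \eqref{kc}, the indices with $n(l)\ge1$ contribute $O(\MM f+Rf)$. This proves \eqref{Hpoint}.

Because $\psi$ is even, the sum in \eqref{Hpoint} tends to $H^\infty_{U,\gamma}P^{(2)}_kf$ as $l_1\to-\infty$ and $l_2\to\infty$. Lemma \ref{lem:R} finishes the proof.\qed

\subsection{Proof of (ii) of Theorem A}

If $U(x)\ne0$, write $f=Q^{(2)}_{-\kappa}f+\sum_{n\ge1}P^{(2)}_{n-\kappa}f$ with $\kappa=\kappa(U(x),l)$, and use \eqref{ka} and \eqref{kc}. If $U(x)=0$, use $|S_{0,l}f|\ls M^{(1)}f\le\MM f$. In both cases we get
\begin{equation}\label{Spoint}
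\sup_{l\in\Lambda}|S_{U,l}f|\ls\MM f+Rf .
\end{equation}
Thus $S^*f:=\sup_{l\in\Lambda}S_{U,l}|f|$ is bounded on $L^p$ whenever $1<p<\infty$ and $R$ is bounded on $L^p$. Indeed, \eqref{Spoint} gives the bound for nonnegative Schwartz functions. Monotone convergence extends it to nonnegative lower semicontinuous functions, and every $|f|\in L^p$ has such a majorant of nearly the same norm.

Inserting $\sum_l\psi_l=1$, we find that
\begin{equation}\label{dyadic}
\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon|f(x_1-t,x_2-U(x)\gamma(t))|\dd t\le\frac1{\varepsilon}\sum_{2^l<2\varepsilon}2^lS_{U,l}|f|(x)\le4\sup_{2^l<2\varepsilon}S_{U,l}|f|(x).
\end{equation}
So $M^\infty_{U,\gamma}f\le4S^*f$, and Lemma \ref{lem:R} applies.\qed

\section{Proof of Theorem B}

Now assume that $\varepsilon_0<\infty$ and $\gamma(\varepsilon_0)\|U\|_{\Lip}\le1/2$. For fixed $x_1$ and $|t|\le\varepsilon_0$, the Lipschitz map $x_2\mapsto x_2-U(x)\gamma(t)$ has derivative at least $1/2$ almost everywhere. Therefore
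\[
\int_{\R^2}|f(x_1-t,x_2-U(x)\gamma(t))|^p\dd x\le2\|f\|_p^p\qquad(1\le p<\infty).
\]
By Minkowski's inequality, the operators $S_{U,l}$ with $l\in\Lambda$, and the operator
\[
Ef(x):=\frac1{\varepsilon_0}\int_{-\varepsilon_0}^{\varepsilon_0}|f(x_1-t,x_2-U(x)\gamma(t))|\dd t,
\]
are uniformly bounded on $L^p$ for $1\le p<\infty$. This is the only use of the Lipschitz condition.

\begin{proposition}\label{prop:boot}
Under these assumptions, $R$ and $S^*$ are bounded on $L^p(\R^2)$ for every $1<p<\infty$.
\end{proposition}

\begin{proof}
By \eqref{Spoint} it suffices to consider $R$. Suppose that $R$, and hence $S^*$, is bounded on $L^q$ for all $q_0<q<\infty$. Lemma \ref{lem:R} gives this for $q_0=2$. We show that $q_0$ can be replaced by $q_1$, where $1/q_1=(1+1/q_0)/2$. Repeating this step halves $1-1/q_0$ each time, which proves the proposition.

The linear map $(g_l)_{l\in\Lambda}\mapsto(S_{U,l}g_l)_{l\in\Lambda}$ is bounded on $L^1(\ell^1)$, as we have just seen. It is bounded on $L^q(\ell^\infty)$ for $q_0<q<\infty$, because $|S_{U,l}g_l|\le S^*(\sup_i|g_i|)$. Apply the Riesz--Thorin theorem for mixed norms \cite{BP}, first to finitely many indices $l$. It follows that the map is bounded on $L^p(\ell^2)$ for $1/p=(1+1/q)/2$, that is, for all $q_1<p<2$.

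Take $g_l:=\sup_{j\in\Z}|P^{(1)}_{m-l}P^{(2)}_{n-j}f|$. Then $R_{m,n}f\le\sup_{l\in\Lambda}S_{U,l}g_l$, and so, by \eqref{LP},
\[
\|R_{m,n}f\|_p\le\Big\|\Big(\sum_{l\in\Lambda}|S_{U,l}g_l|^2\Big)^{1/2}\Big\|_p\ls\Big\|\Big(\sum_{l\in\Lambda}g_l^2\Big)^{1/2}\Big\|_p\ls\|f\|_p\qquad(q_1<p<2).
\]
The operator $R_{m,n}$ is sublinear. Interpolation with the $L^4$ bound of Lemma \ref{lem:R} gives $\|R_{m,n}f\|_p\ls2^{-\delta'n}\|f\|_p$ for every $q_1<p\le2$, with some $\delta'>0$ depending on $p$. Summing over $1\le m\le3n$ and $n\ge1$, we conclude that $R$ is bounded on $L^p$ for all $q_1<p<\infty$.
\end{proof}

\subsection{Proof of (i) of Theorem B}

The sum $\sum_{l\in\Lambda}\psi_l(t)$ equals $1$ for $0<|t|\le\varepsilon_0/4$ and vanishes for $|t|\ge\varepsilon_0$. Letting $l_1\to-\infty$ in \eqref{Hpoint}, with $l_2=\max\Lambda$, we obtain
\[
|H^{\varepsilon_0}_{U,\gamma}P^{(2)}_kf|\ls H^{*(1)}P^{(2)}_kf+\MM f+Rf+EP^{(2)}_kf .
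\]
The $L^p$ norm of each term on the right is $O(\|f\|_p)$.\qed

\subsection{Proof of (ii) of Theorem B}

If $\varepsilon\le\varepsilon_0/4$, all the indices in \eqref{dyadic} belong to $\Lambda$. If $\varepsilon_0/4<\varepsilon<\varepsilon_0$, the left-hand side of \eqref{dyadic} is at most $2Ef(x)$. Hence $M^{\varepsilon_0}_{U,\gamma}f\le4S^*f+2Ef$, and Proposition \ref{prop:boot} applies.\qed

\begin{remark}\label{rem:pv}
In both theorems, part (i) holds for every $f\in L^p$, with the principal value existing almost everywhere. To see this, let $0<\varepsilon_1<\varepsilon_2\le\varepsilon_0$ be finite. The integral of $g(x_1-t,x_2-U(x)\gamma(t))/t$ over $\varepsilon_1<|t|<\varepsilon_2$ differs from $\sum_{2\varepsilon_1\le2^l\le\varepsilon_2/2}H_{U,l}g(x)$ by $O(M^{\varepsilon_0}_{U,\gamma}g(x))$. So \eqref{Hpoint} and part (ii) bound the maximal truncations of $H^{\varepsilon_0}_{U,\gamma}P^{(2)}_k$ on $L^p$, first for Schwartz functions and then, by Fatou's lemma, in general. For Schwartz functions the principal value exists everywhere, by \eqref{doubling}. The usual density argument completes the proof.
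\end{remark}

\end{document}
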